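\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Qq}{\mathbf{Q}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Fp}{\mathbf{F}_p}
\newcommand{\proba}{\mathbf{P}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\Dt}{\widetilde{D}}
\newcommand{\Tt}{\widetilde{T}}
\newcommand{\Bt}{\widetilde{B}_0}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\com}{com}
\renewcommand{\theenumi}{\roman{enumi}}

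\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Splitting fields of random elements in arbitrary linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Galois group of the characteristic polynomial of a long random product of invertible matrices over a finitely generated field of characteristic zero, with no assumption on the Zariski closure $G$ of the group generated by the steps. For connected $G$, this gives the order of the error in a theorem of Jouve, Kowalski and Zywina, and solves two problems which they left open: the probability of a non-generic Galois group is either exponentially small or asymptotic to $\kappa n^{-r/2}$, with an explicit criterion and an explicit integer $r$. For disconnected $G$, the typical Galois group is governed by a finite quotient, which may be larger than the group of components. The main estimate holds for non-symmetric steps, and also for groups which are not finitely generated, under a weak condition on denominators.
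\end{abstract}

\maketitle

\section{Introduction}

Jouve, Kowalski and Zywina \cite[Theorem 1.1]{JKZ} attached to a connected reductive group $G$ over a number field a finite group $\Pi(G)$ containing the Weyl group. They proved that, with probability tending to $1$, it is the Galois group of the characteristic polynomial of a long random word in the generators of a Zariski-dense arithmetic subgroup. The convergence is exponentially fast when $G$ is semisimple. For reductive groups they gave no rate, and observed that it can be as slow as $n^{-1/2}$. They left open the problems of finding a quantitative bound and of characterizing the groups for which the decay is exponential \cite[Example 1.2(3)]{JKZ}.

We solve both problems, as part of a description which is valid for every Zariski closure, connected or not.

Let $k$ be a finitely generated field of characteristic zero, and let $\mu$ be a probability measure on the countable group $\GL_m(k)$. Write $\Gamma$ for the group generated by the support of $\mu$, and $G$ for its Zariski closure. Let $X_n=\xi_1\cdots\xi_n$, where the steps $\xi_i$ are independent with law $\mu$. For $g\in\GL_m(k)$, let $k_g$ be the splitting field over $k$ of the characteristic polynomial of $g$.

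We assume neither that $\mu$ is symmetric nor that $\Gamma$ is finitely generated. Only the frequency of denominators enters the estimates. Fix a finitely generated subring $R_0\subset k$. For a prime $p$, let $\mu_p$ be the probability that a step does not lie in $\GL_m(R_0\otimes\Zz_{(p)})$, and put
\[
\Delta(x)=x^{-1/2}+\frac{(\log x)^2}{x}\sum_{p\leq x}\mu_p .
\]
If $\Gamma$ is finitely generated, we choose $R_0$ so that all $\mu_p$ vanish, and $\Delta(c^n)$ is then exponentially small for $c>1$. If $k$ is a number field and $R_0$ is its ring of integers, then $\mu_p\to0$ for every $\mu$, and $\Delta(x)\to 0$ as soon as $\mu_p=o(1/\log p)$. Moreover $\Delta(c^n)$ is exponentially small as soon as the number $\omega$ of primes in the denominators of $\xi_1^{\pm1}$ has a moment of some order $a\in(0,1]$, since $\sum_{p\leq x}\mu_p\leq x^{1-a}\,\expect(\omega^a)$.

Suppose first that $G$ is connected, and let $T_0$ be a maximal $k$-torus of $G/R_u(G)$. The group $\Pi(G)$ is the subgroup of $\Aut(X(T_0))$ generated by the Weyl group and the image of $\Gal(\bar k/k)$. We define
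\[
N(G)=\{\sigma\in\Pi(G)\,:\,\sigma\text{ fixes every root}\}.
\]
For $\sigma\in N(G)$ and $\chi\in X(T_0)$, the character $\sigma\chi/\chi$ is trivial on the intersection of $T_0$ with the derived group, so it defines a character of $G_{\bar k}$. Let $G_\sigma$ be the intersection of the kernels of these characters as $\chi$ varies, and let
\[
\cE=\bigcup_{\sigma\in N(G),\ \sigma\neq1}G_\sigma .
\]
This is a finite union of proper normal subgroups, empty if $N(G)=1$.

\begin{theorem}\label{th-connected}
Assume that $G$ is connected, and let $p_n=\proba\big(\Gal(k_{X_n}/k)\not\cong\Pi(G)\big)$. There is a constant $c>1$ such that the following hold.
\begin{enumerate}
\item If $g\in G(k)$ lies in $\cE$, then $|\Gal(k_g/k)|<|\Pi(G)|$. Moreover
\[
p_n=\proba(X_n\in\cE)+O(\Delta(c^n)).
\]
\item We have $p_n\ll\Delta(c^n)$ if $N(G)=1$, and $p_n\ll n^{-1/2}+\Delta(c^n)$ in all cases.
\item Let $\mu$ be finitely supported and symmetric, with $\mu(1)>0$. Then $p_n$ decays exponentially if and only if $N(G)=1$. If $N(G)\neq1$, there is $\kappa>0$ such that
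\[
p_n\sim\kappa\, n^{-r/2},\qquad r=\min_{\sigma\in N(G),\ \sigma\neq1}\rank\big(\Gamma/(\Gamma\cap G_\sigma)\big)\geq1 .
\]
\end{enumerate}
The constants depend on $k$, $R_0$ and $\mu$.
\end{theorem}

The stabilizer in $\Pi(G)$ of a base of the root system is the image of the usual $*$-action of $\Gal(\bar k/k)$. Hence $N(G)=1$ if and only if \emph{the connected centre of $G/R_u(G)$ splits over the field cut out by the Galois action on the Dynkin diagram}.

Our second result applies to every finitely generated linear group over $k$.

\begin{theorem}\label{th-general}
Let $\Gamma$ be a finitely generated subgroup of $\GL_m(k)$. There are a normal subgroup $\Gamma_0$ of finite index, and finite groups $\Pi_C$ for $C\in\Gamma/\Gamma_0$, such that the following hold for every $\mu$ whose support is finite, generates $\Gamma$ and contains $1$.
\begin{enumerate}
\item For all $g\in C$, the group $\Gal(k_g/k)$ is a subquotient of $\Pi_C$.
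\item The probability that $\Gal(k_{X_n}/k)\not\cong\Pi_{X_n\Gamma_0}$ is either exponentially small or asymptotic to $\kappa n^{-r/2}$, for some $\kappa>0$ and some integer $r\geq1$.
\item For every finite group $\Lambda$, the probability that $\Gal(k_{X_n}/k)\cong\Lambda$ converges to the proportion of cosets $C$ with $\Pi_C\cong\Lambda$. If this proportion is zero, the probability satisfies the alternative in \textup{(ii)}.
\end{enumerate}
For symmetric $\mu$, the case which occurs and the exponent $r$ do not depend on $\mu$.
\end{theorem}

Both results come from Theorem \ref{th-main}, which holds for all $\mu$ and all $G$. It states that, outside an event of probability $O(\Delta(c^n))$, the Galois group of $X_n$ is that of the generic element of its coset modulo the simply connected cover of the derived group of $G^\circ/R_u(G)$.

\begin{example}\label{ex}
(1) Let $\mu$ be a measure of full support on $\GL_m(\Qq)$ for which the logarithmic height has a moment of some positive order. Then the Galois group of $X_n$ is $\mathfrak{S}_m$ outside an event of exponentially small probability.

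(2) Let $G$ be the unitary group of a non-degenerate hermitian form in $d$ variables over a real quadratic field, viewed over $k=\Qq$. Let $\Gamma$ be an arithmetic subgroup and let $\mu$ be as in Theorem \ref{th-connected}(iii). For $d\geq3$ we have $N(G)=1$, and the decay is exponential in spite of the non-split centre. For $d=2$ the set $\cE$ is the special unitary group, and $p_n\sim\kappa n^{-1/2}$.

(3) Let $\Gamma$ be the group of units of norm $1$ in a totally real field of degree $r+1$ whose only proper subfield is $\Qq$. Then $\cE\cap\Gamma\subset\{\pm1\}$, and $p_n\sim\kappa n^{-r/2}$ for the same kind of measure. So every $r\geq1$ occurs in the setting of \cite{JKZ}.

(4) One cannot always take $\Gamma_0=\Gamma\cap G^\circ$, even if $G^\circ$ is semisimple. Let $k=\Qq$ and $\Gamma=\PGL_2(\Zz)\wr\Zz/2\Zz\subset\GL_6(\Zz)$. The elements outside $G^\circ=\PGL_2\times\PGL_2$ are
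\[
g=\begin{pmatrix}0&\Ad a\\ \Ad b&0\end{pmatrix},\qquad a,b\in\GL_2(\Zz).
\]
If $ab$ has trace $\tau$ and determinant $\epsilon=\pm1$, the characteristic polynomial of $g$ is
\[
(z^2-1)\big((z^2+1)^2-\epsilon\tau^2z^2\big).
\]
For $\epsilon=1$ its splitting field is $\Qq(\sqrt{\tau^2-4})$. For $\epsilon=-1$ and $\tau\neq0$ it is the quartic field $\Qq(i,\sqrt{\tau^2+4})$. Each case has limiting probability $1/4$.
\end{example}

\begin{remark}
(1) The closest earlier result is due to Lubotzky and Rosenzweig \cite{LR}. They treat finitely generated groups over finitely generated fields, with finite symmetric generating sets, when $G^\circ$ has no central torus. They show that their statement can fail without this hypothesis, and remark that some description remains possible. Theorem 1.1 of \cite{LR}, as stated in the arXiv version, attaches a single group to each component of $G$. Example \ref{ex}(4) shows that this needs the refinement in Theorem \ref{th-general}; we do not use that theorem. Bary-Soroker and Garzoni \cite{BSG} deduce the case where $G$ is connected and $G/R_u(G)$ is semisimple from a form of Hilbert's irreducibility theorem. We follow them in comparing $X_n$ with a generic element, whose Galois group goes back to \cite{PR} in that case.

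(2) Sieving on groups originates with Rivin \cite{Ri} and Kowalski \cite{Ko}, and was applied on a fixed coset by Jouve \cite{Jo}. We use the second moment form of Lubotzky and Meiri \cite{LM}, together with the expansion theorem of Salehi Golsefidy and Varj\'u \cite{SGV}. There is no expansion in the direction of a central torus, an obstacle noted at the end of \cite[\S5]{JKZ}. We avoid it by using only the randomness in the \emph{order} of certain steps. This moves $X_n$ within one coset of the derived group. That coset is random and may have very large height, so all local estimates have to be uniform in it.
\end{remark}

Section \ref{sec-algebra} defines and computes the generic Galois group of a coset, and gives a criterion for an element to attain it. Section \ref{sec-reduction} shows that a failure of this criterion is visible modulo primes. Section \ref{sec-sieve} contains the sieve. The theorems are proved in Section \ref{sec-final}, and Section \ref{sec-comments} records a consequence and a remaining problem.

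\medskip
\textbf{Notation.} We write $G^\circ$ for the identity component of $G$, $R_u(G)$ for its unipotent radical, and $X(T)$ for the group of geometric characters of a torus $T$, written multiplicatively. We use $f\ll g$ and $f=O(g)$ interchangeably. Implied constants never depend on $n$.

\section{Splitting fields along cosets of the derived group}\label{sec-algebra}

Choose a basis of $k^m$ adapted to a Jordan--H\"older filtration for $\Gamma$, and replace each matrix by its block diagonal part. This preserves characteristic polynomials and replaces $G$ by $G/R_u(G)$. It does not increase the $\mu_p$, once $R_0$ is enlarged so that the change of basis lies in $\GL_m(R_0)$. \emph{We therefore assume from now on that $G^\circ$ is reductive.}

\subsection{The generic Galois group of a coset}

Let $D$ be the derived group of $G^\circ$, and let $\pi\colon\Dt\to D$ be its simply connected cover. The conjugation action of $G$ on $D$ lifts to $\Dt$. The commutator map lifts to a $k$-morphism
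\[
\com\colon G^\circ\times G^\circ\to\Dt,\qquad ba=ab\,\pi(\com(a,b)).
\]
So for any extension $F$ of $k$, the group $D^+(F)=\pi(\Dt(F))$ is normal in $G(F)$ and contains the commutators of $G^\circ(F)$.

Let $E=k(\Dt)$ and let $y_*\in\Dt(E)$ be the generic point. For $h\in G(k)$, put $h_*=h\pi(y_*)$ and
\[
\Pi(h)=\Gal(E_{h_*}/E),
\]
the Galois group over $E$ of the characteristic polynomial of $h_*$.

\begin{lemma}\label{lm-basic}
Up to isomorphism, $\Pi(h)$ depends only on the coset $hD^+(k)$, and is invariant under conjugation of $h$ by $G(k)$. The group $\Gal(k_h/k)$ is a subquotient of $\Pi(h)$.
\end{lemma}

\begin{proof}
Both operations change the characteristic polynomial of $h_*$ by a $k$-automorphism of $E$. This monic polynomial has coefficients in the normal domain $k[\Dt]$, and specializes at $1\in\Dt(k)$ to the characteristic polynomial of $h$. So $\Gal(k_h/k)$ is a quotient of a decomposition group.
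\end{proof}

\subsection{Borel subgroups normalized by an element}

Let $e=[G:G^\circ]$, and let $k'/k$ be a finite Galois extension which splits $G^\circ$. Over $k'$, fix a split maximal torus and a Borel subgroup $T\subset B_0$ of $G^\circ$, with inverse images $\Tt\subset\Bt$ in $\Dt$. Let $W$ be the Weyl group and $\cB$ the variety of Borel subgroups. For each $B\in\cB$ there is a canonical homomorphism $B\to T$, $x\mapsto[x]_B$, obtained by conjugating $B$ to $B_0$ within $G^\circ$ and projecting.

Fix a component $G^1$ of $G$. The elements of $G^1$ normalizing $B_0$ all induce the same automorphism $\theta$ of $T=B_0/R_u(B_0)$ and of $W$, and $\theta^e=1$. For $\chi\in X(T)$, define
\[
\psi_\chi=\prod_{j=0}^{e-1}\chi\circ\theta^j\circ\pi\in X(\Tt).
\]
We also view $\psi_\chi$ as a character of $\Bt$.

Let $U\subset G^1$ be the open set where $g^e$ is regular semisimple in $G^\circ$, and let
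\[
Y=\{(g,B)\in U\times\cB\,:\,gBg^{-1}=B\}.
\]
If $g$ normalizes $B$, then $g^e\in B$, and we write $t(g,B)=[g^e]_B$. For a point $h$ of $G^1$, put
\[
U_h=\{y\in\Dt\,:\,h\pi(y)\in U\},\qquad
V_h=\{(y,B)\in\Dt\times\cB\,:\,h\pi(y)\text{ normalizes }B\},
\]
and let $Y_h$ be the open part of $V_h$ lying over $U_h$.

\begin{lemma}\label{lm-borel}
Let $F$ be an extension of $k'$ and $h\in G^1(F)$.
\begin{enumerate}
\item There are an element $t_h\in T(F)$ and an $F$-morphism $\Dt\times\Bt\to V_h$, $(u,b)\mapsto(y,B)$, such that
\begin{equation}\label{eq-key}
\chi\big(t(h\pi(y),B)\big)=\chi(t_h)\,\psi_\chi(b)\qquad\text{for all }\chi\in X(T).
\end{equation}
On points over any extension $F'$ of $F$, this morphism is surjective and its fibres are in bijection with $\Bt(F')$.
\item The variety $Y_h$ is non-empty and geometrically irreducible.
\item The map $Y\to U$ is a finite \'etale torsor under the group $W^\theta$ of fixed points of $\theta$.
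\end{enumerate}
\end{lemma}

\begin{proof}
(i) By the Bruhat decomposition, $\Dt(F')$ is transitive on $\cB(F')$. After a translation of the variable $y$ by an element of $\Dt(F)$, we may therefore assume that $h$ normalizes $B_0$. Put
\[
y=(h^{-1}uh)\,b\,u^{-1},\qquad B=\pi(u)B_0\pi(u)^{-1},
\]
so that $h\pi(y)=\pi(u)\,h\pi(b)\,\pi(u)^{-1}$. Given $(y,B)\in V_h(F')$, the second equation determines $u$ up to $\Bt(F')$. The first then determines $b$, which lies in $\Bt(F')$ because $h\pi(b)$ normalizes $B_0$. Expanding $(h\pi(b))^e$ gives \eqref{eq-key} with $t_h=[h^e]_{B_0}$.

(ii) By (i), $V_h$ is geometrically irreducible. Over $\bar F$ we may multiply $h$ by an element of $D$ so that it preserves a pinning of $D$ attached to $(B_0,T)$. Then $h^e\in G^\circ$ preserves this pinning, so it is central in $G^\circ$. If $\lambda$ is the sum of the positive coroots, then $\lambda(s)$ commutes with $h$. Thus $(h\lambda(s))^e=h^e\lambda(s)^e$, which is regular semisimple for all but finitely many $s$. As $h\lambda(s)$ normalizes $B_0$, the open set $Y_h$ is non-empty.

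(iii) The pairs $(x,B)$ with $x\in B$ regular semisimple form a $W$-torsor over the regular semisimple locus of $G^\circ$ (the Grothendieck--Springer cover). Here $B$ contains the unique maximal torus $T_x$ through $x$, and $B\cdot w$ is the Borel subgroup containing $T_x$ in relative position $w$ to $B$. Let $Y'\to U$ be the pull-back of this torsor under $g\mapsto g^e$. Conjugation by $g$ defines an automorphism $\iota$ of $Y'$ over $U$ with $\iota(B\cdot w)=\iota(B)\cdot\theta(w)$, whose fixed locus is $Y$. So $Y$ is open and closed in $Y'$, and $W^\theta$ acts simply transitively on its non-empty geometric fibres. Finally $Y$ is non-empty and $U$ is connected.
\end{proof}

\subsection{A criterion for the generic Galois group}\label{ss-criterion}

Let $\Xi\subset X(T)$ be a finite set which contains representatives of $X(T)/X(T)^e$ and all ratios of two weights of $T$ in $(k')^m$. Choose a prime $\ell$ so large that, for every component of $G$, no non-trivial $\psi_\chi$ with $\chi\in\Xi$ is an $\ell$-th power in $X(\Tt)$. Enlarge $k'$ so that it contains the roots of unity of order $e\ell$.

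Let $F$ be $k$ or $E$, let $g\in U(F)$, and let $B$ be a Borel subgroup normalized by $g$. Write $L_g$ for the field of definition of $B$ over $Fk'$, and put
\[
M_g=L_g\big(\chi(t(g,B))^{1/e}\,:\,\chi\in X(T)\big).
\]
The field $L_g$ is the compositum of $k'$ with the splitting field of the $F$-torus $T_{g^e}$, and the $\chi(t(g,B))$ are the values at $g^e$ of the characters of that torus. Hence $L_g$ and $M_g$ are independent of $B$ and Galois over $F$, and $M_g$ contains the eigenvalues of $g$. By Lemma \ref{lm-borel}(iii), $\Gal(L_g/Fk')$ is a subgroup of $W^\theta$, defined up to conjugacy.

For each $h\in G^1(k)$, fix $t_h\in T(k')$ as in Lemma \ref{lm-borel}(i).

\begin{proposition}\label{pr-criterion}
Let $h\in G^1(k)$, $y\in\Dt(k)$ and $g=h\pi(y)$. Assume the following.
\begin{itemize}
\item[(a)] We have $g\in U(k)$ and $\Gal(L_g/k')=W^\theta$.
\item[(b)] For $\chi\in\Xi$, if $\chi(t_h)$ is an $e$-th power in $L_g$, then it is an $e$-th power in $k'$.
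\item[(c)] For $\chi\in\Xi$, $q\in\{e,\ell\}$ and $B$ normalized by $g$, if $\chi(t(g,B))$ is a $q$-th power in $L_g$, then $\psi_\chi$ is a $q$-th power in $X(\Tt)$.
\end{itemize}
Then $\Gal(k_g/k)\cong\Pi(h)$.
\end{proposition}

\begin{proof}
Let $B_*$ be a Borel subgroup normalized by $h_*$, and write $L=L_{h_*}$ and $M=M_{h_*}$. We first show that
\begin{equation}\label{eq-degree}
[M_g:k]\geq[M:E].
\end{equation}
By (a), $[L_g:k]\geq[L:E]$. By Kummer theory, $[M_g:L_g]$ is the index in $X(T)$ of the subgroup of those $\chi$ for which $\chi(t(g,B))$ is an $e$-th power in $L_g$. The same holds for $[M:L]$. Let $\chi\in\Xi$ belong to the subgroup attached to $g$. By (c), $\psi_\chi$ is an $e$-th power. By \eqref{eq-key} over $L_g$, the element $\chi(t_h)$ is an $e$-th power in $L_g$, and so in $k'$ by (b). By \eqref{eq-key} over $L$, the element $\chi(t(h_*,B_*))$ is then an $e$-th power in $L$. Both subgroups contain $X(T)^e$, so the first is contained in the second. This proves \eqref{eq-degree}.

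Let $S$ be the integral closure in $M$ of the local ring of $\Dt$ at $y$, and let $\n$ be a maximal ideal of $S$. We have $k'\subset S$ and $h_*\in U(S)$. Since $Y\to U$ is finite, $(h_*,B_*)$ lies in $Y(S)$, and it reduces modulo $\n$ to a pair $(g,B)$. The $e$-th roots of the $\chi(t(h_*,B_*))$ lie in $S^\times$. Thus $S/\n$ contains $M_g$. The extension $S/\n$ of $k$ is Galois, and the decomposition group of $\n$ maps onto its Galois group. By \eqref{eq-degree}, the whole of $\Gal(M/E)$ stabilizes $\n$ and maps isomorphically onto $\Gal(M_g/k)$.

The eigenvalues of $h_*$ lie in $S^\times$ and reduce to those of $g$. Suppose that two of them, $\lambda$ and $\lambda'$, have the same reduction. We have $(\lambda/\lambda')^e=\chi(t(h_*,B_*))$ for some $\chi\in\Xi$, and so $\chi(t(g,B))=1$. By (c) with $q=\ell$, and the choice of $\ell$, the character $\psi_\chi$ is trivial. By \eqref{eq-key}, $(\lambda/\lambda')^e$ lies in $k'$, hence equals $1$. So $\lambda/\lambda'$ is a root of unity congruent to $1$ modulo $\n$, and $\lambda=\lambda'$.

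Reduction is therefore an equivariant bijection between the two sets of eigenvalues. It identifies the permutation groups $\Pi(h)$ and $\Gal(k_g/k)$.
\end{proof}

\subsection{Dependence on the coset}

\begin{proposition}\label{pr-connected}
If $G$ is connected and $h\in G(k)$, then
\[
\Pi(h)\cong\Pi(G)/\{\sigma\in N(G)\,:\,h\in G_\sigma\}.
\]
\end{proposition}

\begin{proof}
Here $e=1$. Let $T_*$ be the maximal torus of $G_E$ containing $h_*$, and identify $X(T_*)$ with $X(T_0)$ by a conjugation over $\bar E$. By \cite[Proposition 2.1]{JKZ}, $\Gal(\bar E/E)$ acts on $X(T_*)$ through $\Pi(G)$, and this action agrees modulo $W$ with its action on $X(T_0)$. Its image maps onto $\Pi(G)/W$, because $k$ is algebraically closed in $E$. The image contains $W$, because the $W$-torsor $Y_h\to U_h$ is irreducible over $k'$. So the splitting field of $T_*$ has Galois group $\Pi(G)$.

The subfield $E_{h_*}$ is generated by the $\chi(h_*)$ for $\chi\in X(T_*)$. Hence $\sigma$ fixes it if and only if $(\sigma\chi/\chi)(h_*)=1$ for all $\chi$. A character of $T_*$ which is trivial at $h_*$ is trivial on $T_*\cap D$. Indeed, the corresponding function \eqref{eq-key} equals $1$ at the generic point of $V_h$, hence identically. So such a $\sigma$ acts trivially on $X(T_*\cap D)$ and lies in $N(G)$. For $\sigma\in N(G)$, the character $\sigma\chi/\chi$ extends to $G$, and takes the same value at $h_*$ and at $h$.
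\end{proof}

In general, put $\bar\Gamma=\Gamma/(\Gamma\cap D^+(k))$. By Lemma \ref{lm-basic}, we may regard $\Pi(\cdot)$ as a function on $\bar\Gamma$.

\begin{proposition}\label{pr-strata}
Assume that $\Gamma$ is finitely generated. Then $\bar\Gamma$ has a free abelian normal subgroup $A$ of finite index with the following property. For each coset $C$ of $A$, there are a finite group $\Pi_C$ and subsets $C_\sigma\subset C$, for $\sigma\in\Pi_C$, such that
\[
\Pi(g)\cong\Pi_C/\{\sigma\,:\,g\in C_\sigma\}\qquad\text{for all }g\in C.
\]
For $\sigma\neq1$, the set $C_\sigma$ is empty or a coset of a subgroup of infinite index in $A$.
\end{proposition}

\begin{proof}
The image $A_0$ of $\Gamma\cap G^\circ$ in $\bar\Gamma$ is a finitely generated abelian normal subgroup of finite index. Let $A_1$ be a torsion-free subgroup of the form $A_0^{j}$, with $j\geq 1$.

Let $Z$ be the connected centre of $G^\circ$, and let $a$ be the order of the kernel of the central isogeny $Z\times\Dt\to G^\circ$. The $a$-th power of a lift of $\gamma\in G^\circ(k)$ does not depend on the lift, so it is $k$-rational. Its first coordinate defines a homomorphism $z\colon G^\circ(k)\to Z(k)$, trivial on $D^+(k)$, with $\gamma^a\in z(\gamma)D^+(k)$.

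Fix $h\in\Gamma$. For $\gamma\in A_1$, put
\[
\nu(\gamma)=\prod_{j=0}^{e-1}h^jz(\gamma)h^{-j}.
\]
This is a homomorphism from $A_1$ to $Z_h(k)$, where $Z_h$ is the centralizer of $h$ in $Z$. The quotient $z(\gamma)^e/\nu(\gamma)$ has the form $(h^{-1}wh)w^{-1}$ with $w\in Z(k)$, and then $hz(\gamma)^e=w\,h\nu(\gamma)\,w^{-1}$. By Lemma \ref{lm-basic},
\[
\Pi(h\gamma^{ae})\cong\Pi(h\nu(\gamma)).
\]

The diagonalizable group $Z_h$ commutes with $h_*$. Consider the pairs $(\chi,\lambda)$, where $\chi$ is a weight of $Z_h$ in $\bar E^m$ and $\lambda$ is an eigenvalue of $h_*$ on the corresponding weight space. The group $\Gal(\bar E/E)$ permutes these pairs through a finite group $P$. For $\nu\in Z_h(k)$, the eigenvalues of $\nu h_*$ are the $\chi(\nu)\lambda$. So $\Pi(h\nu)$ is the quotient of $P$ by the normal subgroup of those $\sigma$ for which
\[
(\sigma\chi/\chi)(\nu)=\lambda/\sigma(\lambda)\qquad\text{for all }(\chi,\lambda).
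\]
For fixed $\sigma$, the elements $h\gamma^{ae}$ for which $\nu(\gamma)$ satisfies these equations form a set $H_\sigma$, which is empty or a coset of a subgroup of $A_2=A_1^{ae}$.

Let $h$ run over representatives of $\bar\Gamma/A_2$. Choose $A=A_2^{j'}$, with $j'\geq1$, contained in each of the finitely many subgroups of finite index which occur in this way. If $C\subset hA_2$ is a coset of $A$, then $C\cap H_\sigma$ is empty, equal to $C$, or a coset of a subgroup of infinite index in $A$. The $\sigma$ with $C\subset H_\sigma$ form a normal subgroup $P_C$ of $P$. We take $\Pi_C=P/P_C$ and $C_\sigma=C\cap H_\sigma$.
\end{proof}

\section{Reductions modulo primes}\label{sec-reduction}

In this section and the next we assume that $D\neq1$, and we put $d=\dim D$.

Choose a finitely generated normal domain $R\supset R_0$ with fraction field $k'$, containing $1/(e\ell)$ and the roots of unity of order $e\ell$. We are free to invert finitely many more elements of $R$. We may thus assume that $G$ extends to a closed subgroup scheme of $\GL_{m,R}$ which is a disjoint union of translates of a split reductive group scheme. We may also assume that the objects in Lemma \ref{lm-borel}, and the action of $G$ on $\Dt$, extend over $R$, with $Y\to U$ still a $W^\theta$-torsor. The proofs of Lemma \ref{lm-borel}(i) and (ii) then apply over any field which is an $R$-algebra.

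Consider a homomorphism $R\to\Fp$. Its existence implies that $e\ell$ divides $p-1$. For $h\in G^1(\Fp)$ and $y\in U_h(\Fp)$, let $\Fr(y)\subset W^\theta$ be the Frobenius conjugacy class of the fibre of $Y_h$ above $y$. Put $\delta=1/(3|W|)$. Part (i) of the next result is a version, for arbitrary components, of the equidistribution proved in \cite[\S4]{JKZ}.

\begin{proposition}\label{pr-finite}
There is $p_0$ such that, for every homomorphism $R\to\Fp$ with $p\geq p_0$ and every $h\in G^1(\Fp)$, each of the following sets has at least $\delta|\Dt(\Fp)|$ elements:
\begin{enumerate}
\item for a conjugacy class $C$ of $W^\theta$, the set of $y\in U_h(\Fp)$ with $\Fr(y)=C$;
\item for $q\in\{e,\ell\}$ and $\chi$ such that $\psi_\chi$ is not a $q$-th power, the set of $y$ for which there is $(y,B)\in Y_h(\Fp)$ with $\chi(t(h\pi(y),B))\notin(\Fp^\times)^q$.
\end{enumerate}
\end{proposition}

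\begin{proof}
The varieties $Y_h$ are geometrically irreducible of dimension $d$. They are fibres of a single morphism of schemes of finite type over $R$, so their $\ell$-adic Betti numbers with compact support are bounded, by constructibility. The twist of $Y_h$ by $w\in W^\theta$ has the same Betti numbers. By the trace formula and Deligne's bounds on weights \cite{De}, it has $p^d+O(p^{d-1/2})$ points over $\Fp$, uniformly in $h$ and in the homomorphism.

If $C$ is the class of $w$, this twist has $|W^\theta|/|C|$ rational points above each $y$ with $\Fr(y)=C$, and none above the other $y$. So the set in (i) has density $|C|/|W^\theta|+O(p^{-1/2})$ in $\Dt(\Fp)$.

In (ii), the torus $\Tt$ is split and $q$ divides $p-1$, so $\psi_\chi$ induces a non-trivial homomorphism $\Bt(\Fp)\to\Fp^\times/(\Fp^\times)^q$. By Lemma \ref{lm-borel}(i), $V_h(\Fp)$ has $|\Dt(\Fp)|$ points, and the value \eqref{eq-key} is not a $q$-th power for at least half of them. All but $O(p^{d-1/2})$ of these points lie in $Y_h$, by the case $w=1$ above. At most $|W|$ points of $Y_h$ lie above a given $y$, and the result follows.
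\end{proof}

Let $h\in G(k)$. We say that a set $\cZ\subset\Dt(k)$ is \emph{sparse for $h$} if the following holds. For every homomorphism $R\to\Fp$ with $p\geq p_0$, whose kernel $\m$ satisfies $h\in G(R_\m)$, the reduction of $\cZ\cap\Dt(R_\m)$ omits at least $\delta|\Dt(\Fp)|$ elements of $\Dt(\Fp)$.

\begin{proposition}\label{pr-sparse}
For every $h\in G(k)$, the set of $y\in\Dt(k)$ such that $\Gal(k_{h\pi(y)}/k)\not\cong\Pi(h)$ is covered by sets which are sparse for $h$, and whose number is bounded independently of $h$.
\end{proposition}

\begin{proof}
Let $G^1$ be the component of $h$, and write $g=h\pi(y)$. We cover the set of $y$ for which a condition of Proposition \ref{pr-criterion} fails.

The sets of Proposition \ref{pr-finite} lie in $U_{\bar h}(\Fp)$, where a bar denotes reduction. So we need only consider those $y\in\Dt(R_\m)$ with $\bar y\in U_{\bar h}(\Fp)$. Then $g\in U(R_\m)$, and the fibre $\mathcal{Y}$ of $Y$ above $g$ is a $W^\theta$-torsor over the normal ring $R_\m$. It follows that $\Fr(\bar y)$ meets $\Gal(L_g/k')$. If (a) holds, it also follows that $\mathcal{Y}$ is the spectrum of the integral closure $S$ of $R_\m$ in $L_g$.

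\emph{Failure of} (a). By Jordan's lemma, a proper subgroup of a finite group misses a conjugacy class. So $y$ lies in one of the sets
\[
\{y\,:\,g\notin U(k),\text{ or }\Gal(L_g/k')\cap C=\emptyset\},
\]
where $C$ is a class of $W^\theta$. The reduction of this set omits the set of Proposition \ref{pr-finite}(i).

\emph{Failure of} (b), \emph{when} (a) \emph{holds}. For some $\chi\in\Xi$, the Galois extension $k''=k'(\chi(t_h)^{1/e})$ of $k'$ is the fixed field in $L_g$ of a proper normal subgroup $W'$ of $W^\theta$. Consider the set of $y$ for which this happens with given $\chi$ and $W'$. For such $y$, the quotient $\mathcal{Y}/W'$ is the spectrum of the integral closure of $R_\m$ in $k''$. We have $\Fr(\bar y)\subset W'$ if and only if this scheme has an $\Fp$-point above $\m$, a condition which does not involve $y$. So the reduction omits the set of Proposition \ref{pr-finite}(i), either for $C=\{1\}$ or for a class $C$ outside $W'$.

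\emph{Failure of} (c), \emph{when} (a) \emph{holds}. Fix $\chi\in\Xi$ and $q$ such that $\psi_\chi$ is not a $q$-th power. Consider the set of $y$ for which the function $\chi\circ t$ on $\mathcal{Y}$ is a $q$-th power in $L_g$. It is then a $q$-th power in $S$, and so at every $\Fp$-point of $\mathcal{Y}$. The reduction omits the set of Proposition \ref{pr-finite}(ii).
\end{proof}

\section{Sieve for random walks along cosets}\label{sec-sieve}

We first find, by permuting steps, a part of the walk which stays in one coset of $D^+(k)$.

\begin{lemma}\label{lm-swap}
There are $n_0\geq1$, $\gamma\in G(k)$ and $s_1,s_2\in\Dt(k)$ such that $s_1,s_2$ generate a Zariski-dense subgroup of $\Dt$, and $\gamma$, $\gamma\pi(s_1)$, $\gamma\pi(s_2)$ all lie in the support of $\mu^{*n_0}$.
\end{lemma}

\begin{proof}
We use two known facts. In characteristic zero, the pairs which generate a Zariski-dense subgroup of a connected semisimple group form a non-empty open set, defined over the base field (\cite[\S4]{BGGT}, \cite[Proposition 3.4]{BB2}). Also, the commutator map of such a group is dominant \cite{Bo}.

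Consider the morphism $(G^\circ)^4\to\Dt^2$ sending $(a_1,b_1,a_2,b_2)$ to
\[
s_1=(a_2b_2)^{-1}\com(a_1,b_1)(a_2b_2),\qquad s_2=\com(a_2,b_2).
\]
It is dominant by the second fact. The semigroup generated by the support of $\mu$ is Zariski dense in $G$, since a closed subsemigroup of $G$ is a group. So we can choose $a_i,b_i\in G^\circ$ in this semigroup such that $s_1,s_2$ generate a dense subgroup. Then
\[
\gamma=a_1b_1a_2b_2,\qquad\gamma\pi(s_1)=b_1a_1a_2b_2,\qquad\gamma\pi(s_2)=a_1b_1b_2a_2
\]
are products of the same number $n_0$ of elements of the support.
\end{proof}

We take $R$ large enough that $\gamma\in G(R)$ and $s_1,s_2\in\Dt(R)$.

\begin{lemma}\label{lm-gap}
There are a set $\cP$ of primes $p\geq p_0$ of positive density, homomorphisms $R\to\Fp$ for $p\in\cP$, and $\rho<1$ with the following property. For distinct $p,p'\in\cP$, convolution with the uniform measure on $\{1,s_1,s_2\}$ has $\ell^2$-norm at most $\rho$ on the functions of mean zero on $\Dt(\Fp)\times\Dt(\mathbf{F}_{p'})$.
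\end{lemma}

\begin{proof}
As in \cite{LR}, we specialize to a number field. Over $R$, the group $\Dt$ comes from a Chevalley group scheme over $\Zz$. Since generating a dense subgroup is an open condition, the Nullstellensatz gives a homomorphism from $R$ to a number field $F$ such that the images of $s_1,s_2$ generate a Zariski-dense subgroup $\Lambda$ of $\Dt(F)$. Let $\cP$ consist of the sufficiently large primes which split completely in $F$. For each of them, reduce modulo one prime of $F$ above $p$.

As $\Dt$ is simply connected, strong approximation shows that $\Lambda$ maps onto $\Dt(\Fp)$ for all large $p\in\cP$ (\cite[\S5]{No}; see also \cite[\S2.2]{BSG}). For large $p\neq p'$, the groups $\Dt(\Fp)$ and $\Dt(\mathbf{F}_{p'})$ have no common non-trivial quotient, so $\Lambda$ maps onto their product.

By \cite[Corollary 6]{SGV}, a finitely generated linear group over a number field with semisimple Zariski closure has expanding Cayley graphs modulo square-free ideals with large prime factors. So there is $\varepsilon>0$, independent of $p$ and $p'$, such that $\max_i\|s_if-f\|\geq\varepsilon\|f\|$ for every $f$ of mean zero on the product. Hence
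\[
\Big\|\frac{f+s_1f+s_2f}{3}\Big\|^2
=\|f\|^2-\frac{\|s_1f-f\|^2+\|s_2f-f\|^2+\|s_1f-s_2f\|^2}{9}
\leq\Big(1-\frac{\varepsilon^2}{9}\Big)\|f\|^2.\qedhere
\]
\end{proof}

\begin{proposition}\label{pr-sieve}
There is $c>1$ with the following property. For every $n$, there is a random pair $(h,y)\in G(k)\times\Dt(k)$ such that $h\pi(y)$ has the law of $X_n$, and
\[
\proba(y\in\cZ_h)\ll\Delta(c^n)
\]
for every family $(\cZ_g)_{g\in G(k)}$ in which $\cZ_g$ is sparse for $g$.
\end{proposition}

\begin{proof}
We may assume that $n$ is large. Write $\mu^{*n_0}=\alpha\mu'+(1-\alpha)\mu''$, where $0<\alpha<1$, $\mu''$ is a probability measure, and $\mu'$ is the law of $\gamma\pi(\zeta)$ with $\zeta$ uniform on $\{1,s_1,s_2\}$. We realize $X_n$ as a product of $\lfloor n/n_0\rfloor$ independent blocks, followed by fewer than $n_0$ single steps. Each block is marked with probability $\alpha$. A marked block has the form $\gamma\pi(\zeta)$, and an unmarked block has law $\mu''$.

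Let $\mathcal{F}$ be the $\sigma$-algebra generated by the marks, the unmarked blocks and the single steps. If $J$ is the number of marked blocks, then
\[
X_n=a_0\pi(\zeta_1)a_1\cdots\pi(\zeta_J)a_J.
\]
Here the $a_j$ are $\mathcal{F}$-measurable, and given $\mathcal{F}$ the $\zeta_j$ are independent and uniform. Thus $X_n=h\pi(y)$ with
\[
h=a_0\cdots a_J,\qquad y=\tau_1(\zeta_1)\cdots\tau_J(\zeta_J),\qquad
\tau_j(\zeta)=(a_j\cdots a_J)^{-1}\zeta\,(a_j\cdots a_J).
\]

Put $x=c^n$, with $c>1$ to be chosen. Call $p$ \emph{bad} if some unmarked block or single step lies outside $\GL_m(R_0\otimes\Zz_{(p)})$. This has probability at most $n\mu_p$. Let $Q$ be the set of $p\in\cP$ with $p\leq x$ which are not bad. By Markov's inequality, $Q$ contains at least half of the primes of $\cP$ up to $x$, outside an event of probability
\[
\ll\frac{n\log x}{x}\sum_{p\leq x}\mu_p\ll\Delta(x).
\]
By Chernoff's inequality, $J\geq\alpha n/(2n_0)$ outside an event of probability $O(x^{-1/2})$, if $c$ is close enough to $1$. Both events are $\mathcal{F}$-measurable. We now condition on $\mathcal{F}$ and assume that neither occurs.

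Let $p\in Q$, and let $\m$ be the kernel of $R\to\Fp$. The $a_j$ and $h$ lie in $G(R_\m)$, so $y\in\Dt(R_\m)$, and each $\tau_j$ induces an automorphism of $\Dt(\Fp)$. The norm in Lemma \ref{lm-gap} is invariant under automorphisms. So for distinct $p,p'\in Q$, the law of the image of $y$ in $\Dt(\Fp)\times\Dt(\mathbf{F}_{p'})$ is within $\rho^J$ of the uniform law, in the $\ell^2$-norm for counting measure.

Let $\Omega_p\subset\Dt(\Fp)$ be the set omitted by the reduction of $\cZ_h$, and let $f_p$ be its indicator function minus its density. Since $|\Dt(\Fp)|\leq p^d$, the Cauchy--Schwarz inequality gives
\[
\big|\expect\big(f_p(y)f_{p'}(y)\mid\mathcal{F}\big)\big|\leq x^d\rho^J\qquad(p\neq p').
\]
If $y\in\cZ_h$, then $\sum_{p\in Q}f_p(y)\leq-\delta|Q|$. Taking the second moment of this sum, we get
\[
\proba(y\in\cZ_h\mid\mathcal{F})\leq\delta^{-2}\big(|Q|^{-1}+x^d\rho^J\big).
\]
We have $|Q|\gg x/\log x$ and $J\geq\alpha n/(2n_0)$. So this is $O(x^{-1/2})$ if $c$ is close enough to $1$.
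\end{proof}

\section{Splitting fields of random elements}\label{sec-final}

We can now prove the general result. If $G^\circ$ is not reductive, $\Pi(g)$ is understood to be the group attached to the image of $g$ in $G/R_u(G)$.

\begin{theorem}\label{th-main}
Let $\mu$ be any probability measure on $\GL_m(k)$. There is $c>1$ such that
\[
\proba\big(\Gal(k_{X_n}/k)\not\cong\Pi(X_n)\big)\ll\Delta(c^n).
\]
\end{theorem}

\begin{proof}
If $D=1$, then $\Pi(g)=\Gal(k_g/k)$ by definition. Otherwise write $X_n=h\pi(y)$ as in Proposition \ref{pr-sieve}. By Lemma \ref{lm-basic}, $\Pi(X_n)\cong\Pi(h)$. By Proposition \ref{pr-sparse}, the event in question is contained in a bounded number of events of the form $\{y\in\cZ_h\}$, and Proposition \ref{pr-sieve} applies to each of them.
\end{proof}

\subsection{Random walks on virtually abelian groups}

It remains to find the law of $\Pi(X_n)$. We use the following local limit theorem, whose method is classical (compare \cite{KS}).

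\begin{lemma}\label{lm-llt}
Let $\bar\Gamma$ be a finitely generated group with a free abelian normal subgroup $A$ of finite index. Let $(X_n)$ be the random walk on $\bar\Gamma$ given by a measure $\mu$ whose support is finite, generates $\bar\Gamma$ and contains $1$. There is a vector $\beta\in A\otimes\Rr$, which is zero if $\mu$ is symmetric, such that the following holds.

Let $A'$ be a subgroup of $A$, let $r=\rank(A/A')$ and let $h\in\bar\Gamma$. If $\beta\notin A'\otimes\Rr$, then $\proba(X_n\in A'h)$ is exponentially small. Otherwise it is asymptotic to $\kappa n^{-r/2}$ for some $\kappa>0$, and $\kappa=[\bar\Gamma:A']^{-1}$ when $r=0$.
\end{lemma}

\begin{proof}
Let $h_1=1,h_2,\ldots,h_s$ represent $\bar\Gamma/A$. For a character $\eta$ of $A$, let $I_\eta$ be the induced representation. The $(i,j)$ entry of $I_\eta(g)$ is $\eta(h_igh_j^{-1})$ if $h_igh_j^{-1}\in A$, and $0$ otherwise. Put $P_\eta=\sum_g\mu(g)I_\eta(g)$. If $h=ah_j$ with $a\in A$, then
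\begin{equation}\label{eq-fourier}
\proba(X_n\in A'h)=\int\overline{\eta(a)}\,(P_\eta^n)_{1j}\,d\eta,
\end{equation}
where we integrate over the unitary dual of $A/A'$, a compact Lie group of dimension $r$.

For unitary $\eta$ and a unit vector $v$, the assumptions on the support give
\[
1-\|P_\eta v\|^2=\frac12\sum_{g,g'}\mu(g)\mu(g')\|I_\eta(g)v-I_\eta(g')v\|^2
\gg\sum_{b}\|I_\eta(b)v-v\|^2\gg\operatorname{dist}(\eta,1)^2,
\]
where $b$ runs over a basis of $A$. The last step holds because $I_\eta(b)$ is diagonal with entries $\eta(h_ibh_i^{-1})$. So, up to an exponentially small error, only a neighbourhood of $\eta=1$ contributes to \eqref{eq-fourier}.

The matrix $P_1$ is doubly stochastic, irreducible and aperiodic, so $1$ is a simple dominant eigenvalue. For $\eta=e^{i\langle x,\cdot\rangle}$, with $x$ complex and small, it follows that
\[
(P_\eta^n)_{1j}=u_j(x)\lambda(x)^n+O(\lambda_0^n),
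\]
where $\lambda_0<1$, the functions $u_j$ and $\lambda$ are analytic, $u_j(0)=1/s$ and $\lambda(0)=1$. For real $x$ we have $\lambda(-x)=\overline{\lambda(x)}$. Hence
\[
\log\lambda(x)=i\langle x,\beta\rangle-q(x)+O(|x|^3),
\]
with $\beta$ real and $q$ a real quadratic form. The bound on $\|P_\eta\|$ shows that $q$ is positive definite. If $\mu$ is symmetric, then $P_\eta$ is hermitian for real $x$, so $\beta=0$.

If $\beta\in A'\otimes\Rr$, the linear term vanishes for the $x$ which occur in \eqref{eq-fourier}, and Laplace's method gives the stated asymptotic. Otherwise, choose a small real $x$ orthogonal to $A'$ with $\langle x,\beta\rangle<0$ and $\lambda(-ix)<1$. For the positive character $\eta=e^{\langle x,\cdot\rangle}$ we have $\proba(X_n\in A'h)\leq\eta(a)^{-1}(P_\eta^n)_{1j}$, which is exponentially small.
\end{proof}

\begin{corollary}\label{cor-boolean}
Let $\mathcal{S}\subset\bar\Gamma$ belong to the Boolean algebra generated by the cosets of subgroups of $A$. Then $\proba(X_n\in\mathcal{S})$ is either exponentially small or asymptotic to $\kappa n^{-r/2}$, with $\kappa>0$ and $r\geq0$ an integer. If $\mu$ is symmetric and $\mathcal{S}\neq\emptyset$, the second case occurs and $r$ depends only on $\mathcal{S}$.
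\end{corollary}

\begin{proof}
The set $\mathcal{S}$ is a finite disjoint union of sets $H\setminus(H_1\cup\cdots\cup H_j)$, where $H$ and the $H_i\subset H$ are cosets of subgroups of $A$. After cutting $H$ into cosets of a subgroup of finite index, we may assume that every $H_i$ has infinite index in $H$. By Lemma \ref{lm-llt}, either $\proba(X_n\in H)$ is exponentially small, or the probability of such a set is asymptotic to $\proba(X_n\in H)$.
\end{proof}

\subsection{Proof of Theorem \ref{th-general}}

Let $\Gamma_0$ be the inverse image in $\Gamma$ of the subgroup $A$ of Proposition \ref{pr-strata}, and let the $\Pi_C$ be as in that proposition. Part (i) follows from Lemma \ref{lm-basic}.

As $\Gamma$ is finitely generated, Theorem \ref{th-main} allows us to replace $\Gal(k_{X_n}/k)$ by $\Pi(X_n)$, with an exponentially small error. For $g\in C$, we have $\Pi(g)\not\cong\Pi_C$ exactly when $g$ lies in some $C_\sigma$ with $\sigma\neq1$. These are finitely many cosets of subgroups of infinite index, so (ii) follows from Lemma \ref{lm-llt} and Corollary \ref{cor-boolean}.

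The limit in (iii) follows from (ii) and the equidistribution of $X_n$ in $\Gamma/\Gamma_0$. The set $\{g\in\bar\Gamma:\Pi(g)\cong\Lambda\}$ is a Boolean combination of the sets $C$ and $C_\sigma$, and does not depend on $\mu$. So Corollary \ref{cor-boolean} gives the remaining assertions.\qed

\subsection{Proof of Theorem \ref{th-connected}}

By Proposition \ref{pr-connected}, $\Pi(g)$ is isomorphic to $\Pi(G)$ if $g\notin\cE$, and to a proper quotient of $\Pi(G)$ if $g\in\cE$. So (i) follows from Lemma \ref{lm-basic} and Theorem \ref{th-main}.

For (ii), it is enough to show that $\proba(X_n\in G_\sigma)\ll n^{-1/2}$ for each $\sigma\neq1$ in $N(G)$. Choose a non-trivial character $\eta$ of $G$ which is trivial on $G_\sigma$. It is defined over $k'$. The group $\eta(\Gamma)$ is infinite, because $G$ is connected and $\Gamma$ is dense. As $k'$ has finitely many roots of unity, $\eta(s)$ has infinite order for some $s$ in the support of $\mu$. Choose a homomorphism $v\colon(k')^\times\to\Qq$ with $v(\eta(s))\neq0$. If $X_n\in G_\sigma$, then
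\[
v(\eta(\xi_1))+\cdots+v(\eta(\xi_n))=0.
\]
This is impossible if $v(\eta(\xi_1))$ is almost surely constant. Otherwise it has probability $O(n^{-1/2})$, by the Kolmogorov--Rogozin inequality \cite{Es}, which bounds in this way every atom of a sum of $n$ independent copies of a non-constant real random variable.

In (iii), the error term in (i) is exponentially small, which settles the case $N(G)=1$. Let $N(G)\neq1$. The group $\bar\Gamma$ is finitely generated and abelian, and each $\Gamma\cap G_\sigma$ contains $\Gamma\cap D^+(k)$. By Lemma \ref{lm-llt}, $\proba(X_n\in G_\sigma)$ has exact order $n^{-r_\sigma/2}$, where $r_\sigma$ is the rank of $\Gamma/(\Gamma\cap G_\sigma)$. We have just seen that $r_\sigma\geq1$ for $\sigma\neq1$. So $\proba(X_n\in\cE)$ has exact order $n^{-r/2}$ with $r=\min_{\sigma\neq1}r_\sigma$, and Corollary \ref{cor-boolean} gives the asymptotic formula.\qed

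\section{Comments}\label{sec-comments}

The last section of \cite{JKZ} considers the last time at which the Galois group of $X_n$ is not generic, which is almost surely finite for semisimple $G$. In the setting of Theorem \ref{th-connected}(iii), we can decide this for every connected $G$. If $N(G)=1$ or $r\geq3$, there are almost surely finitely many exceptional times, by the Borel--Cantelli lemma. If $r\leq2$, there are almost surely infinitely many. Indeed, a symmetric finitely supported walk on a finitely generated abelian group of rank at most $2$ is recurrent, and every element of $\cE$ is exceptional.

We have not been able to remove the term involving the $\mu_p$. In particular, we do not know whether $p_n\to0$ for \emph{every} measure on $\SL_2(\Qq)$ whose support generates a Zariski-dense subgroup. No condition on denominators is needed for the escape from proper subvarieties of a semisimple group \cite{BB1}. In our problem, however, a single step may have a denominator divisible by all primes up to $c^n$, and then no prime is left to sieve with.

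\end{document}
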